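# A short proof of the relaxed small-gain theorem for infinite networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the relaxed small-gain theorem of Noroozi, Mironchenko and Wirth on input-to-state stability (ISS) of discrete-time infinite networks with respect to a closed set. We give a self-contained proof whose stability part consists of two scalar inductions and a linear interpolation. It needs neither a sampled system nor a direct Lyapunov theorem, and it yields explicit ISS bounds. It also identifies the exact scope of the theorem: under the small-gain assumptions, the network is ISS *if and only if* its dynamics are $\mathcal K$-bounded. The original proof uses this condition although the statement omits it, and examples show that it cannot be dropped.

**Keywords:** infinite networks, input-to-state stability, small-gain conditions, finite-step Lyapunov functions

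## 1. Introduction

A stability certificate for a road system or a vehicle platoon is of little use if its constants deteriorate whenever agents are added. One remedy is to analyze a network with countably many agents from the outset. Small-gain theorems suit this purpose, as they assemble a global estimate from estimates on the components. Their *relaxed* versions ask for a decrease only after $M$ time steps, and so admit components that are unstable in isolation.

Noroozi, Mironchenko and Wirth obtained such a theorem for infinite networks [1, Theorem 23]. They take the supremum of the local Lyapunov-like functions and pass to the system sampled every $M$ steps. To that system they apply a direct Lyapunov theorem, whose proof is omitted, and they then estimate the solution between the samples.

This paper gives a direct argument. We write the time as $qM+j$ and take the $j<M$ uncontrolled steps *first*. They cost one fixed comparison function, and each of the remaining $q$ blocks is handled by substituting the decay inequality into itself. Since we keep the maximum form throughout, the input term never accumulates.

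The statement in [1] needs two corrections. For $M>1$, ISS does not follow from the listed hypotheses: the proof invokes [1, Proposition 16], which also requires $\mathcal K$-boundedness. Moreover, the supremum of the local functions need not be continuous, a point touched on in [1, Remark 24]. Section 5 gives counterexamples to both assertions. We prove the two Lyapunov inequalities under the original hypotheses and show that $\mathcal K$-boundedness is necessary and sufficient for ISS. Thus ISS is obtained for *every* network for which the original conclusion is true. Statements and numbering refer to the arXiv version of [1]. We have not consulted the journal version, which may differ.

*Related literature:* In continuous time, infinite networks with gains uniformly below the identity are treated in [2], and more general gain operators in [3, 4]. Finite-step Lyapunov functions go back to [5].

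The closest results for finite networks are those of Geiselhart and Wirth [6] and of Noroozi et al. [7]. In [7, Theorem 7] a max-form finite-step Lyapunov function is first rescaled to dissipative form. ISS is then obtained as in [6, Theorem 4.1], which adapts [8, Lemma 3.5]. For the relation between the different forms of ISS Lyapunov functions see also [9]. Recent work on fixed-time ISS [10] uses multi-step estimates together with a one-step dissipation inequality, which is not available here.

Several of our ingredients are known. The supremum construction is that of [1]. Splitting time into residue classes and bounding the first $M$ states appears in the proof of [6, Theorem 4.1], and the necessity of $\mathcal K$-boundedness is observed in [6, Remark 3.3]. Interpolated iterates of the decay function are used in [11, Section 4.1] for a system without disturbances, after extracting an $M$th functional root. Our contribution is to combine these ideas so that the intermediate results of [1, 6, 7] become unnecessary, and to determine the exact scope of the theorem.

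## 2. Preliminaries

### 2.1. Notation

Let $\mathbb N=\{1,2,\dots\}$, $\mathbb N_0=\mathbb N\cup\{0\}$ and $\mathbb R_+=[0,\infty)$. The class $\mathcal K$ consists of the continuous, strictly increasing functions $\mathbb R_+\to\mathbb R_+$ that vanish at $0$, and $\mathcal K_\infty$ of the unbounded ones among them. A continuous function $\beta:\mathbb R_+^2\to\mathbb R_+$ belongs to $\mathcal{KL}$ if $\beta(\cdot,t)\in\mathcal K$ for all $t\ge0$ and $\beta(r,\cdot)$ decreases strictly to $0$ for all $r>0$.

Powers of comparison functions denote composition, with $\alpha^0=\mathrm{id}$ and $\alpha^{-1}$ the inverse. The notation $\alpha<\mathrm{id}$ means $\alpha(r)<r$ for all $r>0$.

### 2.2. System description

Consider the subsystems
$$
\Sigma_i:\quad x_i^+=f_i(x_i,\bar x_i,u_i),\qquad i\in\mathbb N,
$$
where $x_i\in\mathbb R^{n_i}$, $u_i\in\mathbb R^{p_i}$, and $\bar x_i$ collects the states of the neighbors of $\Sigma_i$. Each of these finite-dimensional spaces carries a fixed norm $|\cdot|$. Let $X$ and $U$ be the spaces of bounded sequences $(x_i)_{i\in\mathbb N}$ and $(u_i)_{i\in\mathbb N}$, with the supremum norm $|\cdot|_\infty$. Stacking the $f_i$ gives the network
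$$
\Sigma:\quad x^+=f(x,u).
$$
It is *well-posed* if $f$ maps $X\times U$ into $X$. In [1] the $f_i$ are also continuous and the interconnection graph is locally finite. Our proofs use neither property.

The set $\mathcal U$ of inputs consists of all $u:\mathbb N_0\to U$ with $\|u\|_\infty:=\sup_k|u(k)|_\infty<\infty$. The solution starting at $\xi\in X$ is written $x(k,\xi,u)$, and its components $x_i(k,\xi,u)$.

### 2.3. Distances in sequence spaces

Fix nonempty closed sets $\mathcal A_i\subset\mathbb R^{n_i}$ such that $\mathcal A:=X\cap\prod_i\mathcal A_i$ is nonempty. The distances to these sets are denoted by $|\cdot|_{\mathcal A_i}$ and $|\cdot|_{\mathcal A}$. The following formula is part of [1, Lemma 6]. It can be proved without constructing nearest points.

**Lemma 1.** *For all $\xi\in X$ we have $|\xi|_{\mathcal A}=\sup_i|\xi_i|_{\mathcal A_i}$.*

*Proof.* Since $|\xi_i|_{\mathcal A_i}\le|\xi-y|_\infty$ for all $i$ and all $y\in\mathcal A$, the supremum is at most $|\xi|_{\mathcal A}$. If $r$ exceeds the supremum, choose $y_i\in\mathcal A_i$ with $|\xi_i-y_i|<r$. Then $|y_i|\le|\xi|_\infty+r$ for all $i$, so $y\in\mathcal A$ and $|\xi|_{\mathcal A}\le r$. ∎

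## 3. Input-to-State Stability

Let $\Sigma$ be well-posed. All stability notions below refer to the set $\mathcal A$.

**Definition 2.** The network $\Sigma$ is *ISS* if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K$ such that
$$
|x(k,\xi,u)|_{\mathcal A}\le\max\{\beta(|\xi|_{\mathcal A},k),\ \gamma(\|u\|_\infty)\}\tag{1}
$$
for all $k\in\mathbb N_0$, $\xi\in X$ and $u\in\mathcal U$. It is *exponentially ISS (eISS)* if one can take $\beta(r,k)=C\rho^kr$ with $C\ge1$ and $\rho\in(0,1)$.

**Definition 3.** The map $f$ is *$\mathcal K$-bounded* if there are $\kappa_1,\kappa_2\in\mathcal K$ such that
$$
|f(\xi,\mu)|_{\mathcal A}\le\kappa_1(|\xi|_{\mathcal A})+\kappa_2(|\mu|_\infty)\qquad\text{for all }\xi\in X,\ \mu\in U.\tag{2}
$$

The next lemma turns the iterates of a decay function into a $\mathcal{KL}$ bound.

**Lemma 4.** *Let $M\in\mathbb N$ and $\alpha\in\mathcal K_\infty$ with $\alpha<\mathrm{id}$. For $t=(q+\theta)M$ with $q\in\mathbb N_0$ and $\theta\in[0,1]$, put*
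$$
b(r,t):=(1-\theta)\,\alpha^{q-1}(r)+\theta\,\alpha^q(r).
$$
*Then $b\in\mathcal{KL}$ and $\alpha^{\lfloor t/M\rfloor}(r)\le b(r,t)$ for all $r,t\ge0$.*

*Proof.* The formulas on adjacent intervals agree at the common endpoint, so $b$ is well defined and continuous. Each $b(\cdot,t)$ is a convex combination of $\mathcal K_\infty$ functions. For $r>0$ the sequence $\alpha^{-1}(r),r,\alpha(r),\dots$ decreases strictly, and its limit is a fixed point of $\alpha$, hence $0$. Therefore $b(r,\cdot)$ decreases strictly to $0$, and $b(r,t)\ge\alpha^q(r)$. ∎

## 4. ISS for Infinite Networks

The following hypothesis combines [1, Assumptions 18 and 19].

**Assumption 5.** There are $M\in\mathbb N$, continuous functions $W_i:\mathbb R^{n_i}\to\mathbb R_+$, and $\underline\omega_i,\overline\omega_i\in\mathcal K_\infty$, $\gamma_{ij}\in\mathcal K_\infty\cup\{0\}$, $\gamma_{iu}\in\mathcal K$ such that, for all $i\in\mathbb N$, $\xi\in X$ and $u\in\mathcal U$,
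$$
\underline\omega_i(|\xi_i|_{\mathcal A_i})\le W_i(\xi_i)\le\overline\omega_i(|\xi_i|_{\mathcal A_i}),\tag{3}
$$
$$
W_i(x_i(M,\xi,u))\le\max\Big\{\sup_{j\in\mathbb N}\gamma_{ij}(W_j(\xi_j)),\ \gamma_{iu}(\|u\|_\infty)\Big\}.\tag{4}
$$
Furthermore, there are $\underline\omega,\overline\omega,\alpha\in\mathcal K_\infty$ with $\alpha<\mathrm{id}$, and $\overline\gamma_u\in\mathcal K$, such that for all $i,j\in\mathbb N$
$$
\underline\omega\le\underline\omega_i\le\overline\omega_i\le\overline\omega,\qquad\gamma_{ij}\le\alpha,\qquad\gamma_{iu}\le\overline\gamma_u.\tag{5}
$$

We can now state the relaxed small-gain theorem. Items (i) and (ii) say that $V$ is an *$M$-step ISS Lyapunov function*, where, as in [6], continuity is not part of this notion.

**Theorem 6.** *Let $\Sigma$ be well-posed and let Assumption 5 hold. Then $V(\xi):=\sup_iW_i(\xi_i)$ is finite on $X$, and the following statements are true.*

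*(i) For all $\xi\in X$ we have $\underline\omega(|\xi|_{\mathcal A})\le V(\xi)\le\overline\omega(|\xi|_{\mathcal A})$.*

*(ii) For all $\xi\in X$ and $u\in\mathcal U$ we have $V(x(M,\xi,u))\le\max\{\alpha(V(\xi)),\overline\gamma_u(\|u\|_\infty)\}$.*

*(iii) $\Sigma$ is ISS if and only if $f$ is $\mathcal K$-bounded. For $M=1$ this is always the case.*

*In particular, if (2) holds, then for all $k\in\mathbb N_0$, $\xi\in X$ and $u\in\mathcal U$,*
$$
|x(k,\xi,u)|_{\mathcal A}\le\max\big\{\underline\omega^{-1}\circ\alpha^{\lfloor k/M\rfloor}\circ\sigma(|\xi|_{\mathcal A}),\ \gamma(\|u\|_\infty)\big\},\tag{6}
$$
*where $\sigma:=\overline\omega\circ(\mathrm{id}+\kappa_1)^{M-1}$ and $\gamma:=\underline\omega^{-1}\circ\max\{\sigma\circ\kappa_2,\overline\gamma_u\}$.*

*Proof.* Continuous increasing functions commute with suprema of bounded sets. Hence (i), and with it the finiteness of $V$, follows by taking the supremum over $i$ in (3) and using (5) and Lemma 1. By (5), the right-hand side of (4) is at most $\max\{\alpha(V(\xi)),\overline\gamma_u(\|u\|_\infty)\}$ for every $i$. This is (ii).

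For (iii), fix $\xi$ and $u$, and write $x(k):=x(k,\xi,u)$ and $c:=\overline\gamma_u(\|u\|_\infty)$. Shifting an input does not increase its norm, so (ii) gives $V(x(k+M))\le\max\{\alpha(V(x(k))),c\}$ for all $k$. Since $\alpha$ is increasing and $\alpha(c)\le c$, induction on $q$ yields
$$
V(x(qM+j))\le\max\{\alpha^q(V(x(j))),\,c\},\qquad q,j\in\mathbb N_0.\tag{7}
$$

Now assume (2). Put $\kappa:=\mathrm{id}+\kappa_1$ and $s:=\max\{|\xi|_{\mathcal A},\kappa_2(\|u\|_\infty)\}$. Then $|x(j)|_{\mathcal A}\le\kappa^j(s)$ for all $j$. Indeed, this holds for $j=0$, and if it holds for $j$, then
$$
|x(j+1)|_{\mathcal A}\le\kappa_1(\kappa^j(s))+s\le\kappa^{j+1}(s),
$$
because $s\le\kappa^j(s)$. By (i), it follows that $V(x(j))\le\sigma(s)$ for $0\le j<M$.

Write $k=qM+j$ with $0\le j<M$ and insert this bound into (7). As $s$ is a maximum of two terms and $\alpha^q\le\mathrm{id}$, we obtain
$$
V(x(k))\le\max\{\alpha^q\circ\sigma(|\xi|_{\mathcal A}),\ \sigma\circ\kappa_2(\|u\|_\infty),\ c\}.
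$$
The lower bound in (i) turns this into (6). By Lemma 4, estimate (1) holds with $\beta(r,t):=\underline\omega^{-1}(b(\sigma(r),t))$, so $\Sigma$ is ISS.

Conversely, (1) with $k=1$ and a constant input gives (2) with $\kappa_1=\beta(\cdot,1)$ and $\kappa_2=\gamma$. Finally, if $M=1$, then (i) and (ii) with a constant input give (2) with $\kappa_1=\underline\omega^{-1}\circ\alpha\circ\overline\omega$ and $\kappa_2=\underline\omega^{-1}\circ\overline\gamma_u$. ∎

**Remark 7.** The argument uses no outside result. Compared with [1], it dispenses with the compactness argument in Lemma 6, the sampled system of Lemma 12, the inter-sample estimates of Proposition 13, and the direct Lyapunov theorem behind Proposition 16. Compared with the route through [7, Theorem 7] and [6, Theorem 4.1], it needs no rescaling of $V$, invariant sublevel set, entry time or case distinction. The induction (7) does the work of these steps. The repeated splitting $\kappa(r_1+r_2)\le\kappa(2r_1)+\kappa(2r_2)$ used in [1, 6] also disappears, because the initial state and the input are merged into the single number $s$.

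**Remark 8.** Inequality (7) does not use $\mathcal K$-boundedness. Thus Assumption 5 and well-posedness alone give the ISS estimate at the times $qM$ (take $j=0$). Letting $q\to\infty$ for each $j<M$, they also give
$$
\limsup_{k\to\infty}|x(k,\xi,u)|_{\mathcal A}\le\underline\omega^{-1}\circ\overline\gamma_u(\|u\|_\infty).
$$

Estimate (6) also covers the exponential case. We include the converse for completeness; its proof is that of [1, Theorem 25].

**Theorem 9.** *A well-posed network is eISS if and only if (2) holds with $\kappa_1(r)=Lr$ and Assumption 5 holds with $\underline\omega(r)=\underline w\,r^p$, $\overline\omega(r)=\overline w\,r^p$ and $\alpha(r)=\lambda r$, for some $L,\underline w,\overline w,p>0$ and $\lambda\in(0,1)$.*

*Proof.* For such data, $\lambda^{\lfloor k/M\rfloor}\le\lambda^{k/M-1}$ shows that the first term in (6) is at most $C\rho^k|\xi|_{\mathcal A}$, where
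$$
C=\Big(\frac{\overline w}{\lambda\,\underline w}\Big)^{1/p}(1+L)^{M-1},\qquad\rho=\lambda^{1/(pM)}.
$$

Conversely, let $\Sigma$ be eISS. Then (1) at $k=1$ gives (2) with $L=C\rho$. Choose $M$ with $C\rho^M\le\frac12$ and put $W_i:=|\cdot|_{\mathcal A_i}$. Lemma 1 and (1) yield
$$
W_i(x_i(M,\xi,u))\le|x(M,\xi,u)|_{\mathcal A}\le\max\Big\{\sup_j\tfrac12W_j(\xi_j),\ \gamma(\|u\|_\infty)\Big\}.
$$
So Assumption 5 holds with $\gamma_{ij}=\alpha=\frac12\mathrm{id}$, $\gamma_{iu}=\overline\gamma_u=\gamma$, and all bounds in (3) equal to $\mathrm{id}$. ∎

## 5. Illustrative Examples

The following examples show that both corrections to [1, Theorem 23] are unavoidable. In each of them the subsystems are continuous, decoupled and independent of the input, and the network is well-posed. We take $\gamma_{ij}=0$, $\gamma_{iu}=\overline\gamma_u=\mathrm{id}$ and $\alpha=\frac12\mathrm{id}$. The plane carries the maximum norm.

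**Example 10.** Let $n_i=2$, $f_i(y,z)=(z,0)$ and $\mathcal A_i=\{0\}\times[0,1]$. Every solution equals $0\in\mathcal A$ at time $2$, so Assumption 5 holds with $M=2$ and $W_i=|\cdot|_{\mathcal A_i}$.

The state with $\xi_i=(0,1)$ for all $i$ lies in $\mathcal A$. Its successor has components $(1,0)$ and is at distance $1$ from $\mathcal A$, which contradicts (1) for $u=0$. Hence this linear network meets every hypothesis of [1, Theorem 23] and is not ISS. A single such subsystem shows that $\mathcal K$-boundedness must also be assumed for the max-form statement in the arXiv version of [7, Theorem 7].

**Example 11.** In an infinite network the same failure occurs for $\mathcal A=\{0\}$. Let $n_i=2$, $\mathcal A_i=\{0\}$ and
$$
f_i(y,z)=(\min\{1,i|z|\},0).
$$
Again all solutions vanish at time $2$, so Assumption 5 holds with $M=2$ and $W_i=|\cdot|$. If $\xi_i=(0,\varepsilon)$ for all $i$, with $\varepsilon>0$, then $|\xi|_\infty=\varepsilon$ and $|x(1,\xi,0)|_\infty=1$. ISS would imply $1\le\beta(\varepsilon,1)$ for all $\varepsilon>0$, which is impossible.

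**Example 12.** Let $n_i=1$, $f_i=0$, $\mathcal A_i=\{0\}$ and
$$
W_i(z)=|z|+\min\big\{1,\ i\max\{0,|z|-1\}\big\}.
$$
Each $W_i$ is continuous and satisfies $|z|\le W_i(z)\le2|z|$, so Assumption 5 holds with $M=1$. However, $V(t,t,\dots)$ equals $1$ for $t=1$ and $t+1$ for $t>1$. Thus $V$ is discontinuous.

Continuity of $V$ does hold if the $W_i$ share a modulus of continuity on bounded sets, as noted in [1, Remark 24]. This follows from $|V(\xi)-V(\eta)|\le\sup_i|W_i(\xi_i)-W_i(\eta_i)|$.

## 6. Conclusions and outlook

The relaxed small-gain theorem for infinite networks follows from iterating one scalar inequality and bounding the first $M$ states. The small-gain assumptions govern the decay, while $\mathcal K$-boundedness is exactly what is needed to control the initial transient.

The argument relies on the uniform bound $\gamma_{ij}\le\alpha<\mathrm{id}$. It would be interesting to know whether an equally short proof exists for finite-step estimates with the more general gain operators of [3, 4].

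## References

[1] N. Noroozi, A. Mironchenko, F. R. Wirth, A relaxed small-gain theorem for infinite networks, arXiv:2011.10876 (2020). Journal version: A relaxed small-gain theorem for discrete-time infinite networks, *Automatica* 142 (2022) 110363.

[2] S. Dashkovskiy, S. Pavlichkov, Stability conditions for infinite networks of nonlinear systems and their application for stabilization, *Automatica* 112 (2020) 108643.

[3] A. Mironchenko, C. Kawan, J. Glück, Nonlinear small-gain theorems for input-to-state stability of infinite interconnections, *Math. Control Signals Systems* 33 (2021); arXiv:2007.05705.

[4] C. Kawan, A. Mironchenko, M. Zamani, A Lyapunov-based ISS small-gain theorem for infinite networks of nonlinear systems, *IEEE Trans. Automat. Control* 68 (2023) 1447–1462.

[5] D. Aeyels, J. Peuteman, A new asymptotic stability criterion for nonlinear time-variant differential equations, *IEEE Trans. Automat. Control* 43 (1998) 968–971.

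[6] R. Geiselhart, F. R. Wirth, Relaxed ISS small-gain theorems for discrete-time systems, *SIAM J. Control Optim.* 54 (2016); arXiv:1406.3224.

[7] N. Noroozi, R. Geiselhart, L. Grüne, B. S. Rüffer, F. R. Wirth, Non-conservative discrete-time ISS small-gain conditions for closed sets, *IEEE Trans. Automat. Control* 63 (2018); arXiv:1612.03710.

[8] Z.-P. Jiang, Y. Wang, Input-to-state stability for discrete-time nonlinear systems, *Automatica* 37 (2001) 857–869.

[9] R. Geiselhart, N. Noroozi, Equivalent types of ISS Lyapunov functions for discontinuous discrete-time systems, *Automatica* 84 (2017) 227–231.

[10] S. Rubaiyat, J. I. Poveda, Fixed-time ISS for interconnected discrete-time systems, Part II: Finite-horizon Lyapunov functions, arXiv:2610.00660 (2026).

[11] N. Noroozi, R. Geiselhart, L. Grüne, F. R. Wirth, Control of discrete-time nonlinear systems via finite-step control Lyapunov functions, *Systems Control Lett.* 138 (2020); arXiv:1908.09660.
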